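\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sym}{sym}
\newcommand{\1}{\mathbf 1}
\newcommand{\K}{\mathbb K}
\newcommand{\Tb}{\overline T}
\newcommand{\W}{\mathrm W}
\newcommand{\U}{\mathrm U}
\newcommand{\tc}{\tilde c}

\begin{document}

\title[A classification of Wick maps]{A classification of Wick maps\\ in non-commutative probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wick polynomials, Appell polynomials, double tensor algebra, pre-Lie algebra, free probability, monotone convolution}
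\subjclass[2020]{16T30, 17D25, 46L53, 46L54}

\begin{abstract}
Ebrahimi-Fard, Patras, Tapia and Zambotti characterised the free Wick map as the universal centred family that commutes with the free difference quotients. We leave the derivations unspecified, except for their action on a final letter, and determine all the families that occur. We also prove a characterisation in which neither derivations nor universal formulas are assumed: the tensor and free Wick maps are the only natural centred families that are closed under composition and preserve positivity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

The Wick polynomials of a random variable with finite moments are fixed by two requirements: they are centred, and they behave like monomials under differentiation. Sequences with the second property go back to Appell \cite{App80}, and they form a group under umbral composition. For non-commuting random variables several inequivalent theories coexist. Anshelevich constructed free, boolean and conditionally free versions \cite{Ans04,Ans09a,Ans09b}. In the free one, the derivative is replaced by the free difference quotients.

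Ebrahimi-Fard, Patras, Tapia and Zambotti \cite{EPTZ20} described these polynomials, together with a tensor version, in Hopf-algebraic terms. Their main theorem says that the free Wick map is the only universal and centred family of automorphisms of the double tensor algebra commuting with the free difference quotients. The underlying group and its pre-Lie algebra were studied further in \cite{EPTZ23}. Celestino and Vargas \cite{CV23} expanded the free Wick polynomials over Schr\"oder trees, and Lukkarinen and Pirnes \cite{LP26} recently developed symmetric and antisymmetric Wick polynomials of operators. In each of these works a calculus (a derivation, a coproduct or a class of partitions) is chosen at the outset.

For notions of independence, the possible choices have themselves been classified by Speicher \cite{Spe97}, Ben Ghorbal and Sch\"urmann \cite{BGS02} and Muraki \cite{Mur03,Mur13}. See \cite{MS17,GV23} for the multi-faced case. Those theorems rest on functoriality under algebra morphisms. They do not apply to Wick maps, which are only compatible with linear changes of variables, and we know of no earlier classification of Wick maps.

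This article gives two such classifications. In the first (Theorem \ref{thm:main}) we keep the hypotheses of \cite{EPTZ20}, but allow arbitrary degree-lowering derivations, asking only that they act in the usual way on a final letter. The resulting list is explicit. It consists of the free Wick map, a line joining the boolean map to the tensor map, a second line through the boolean map, countably many further lines through the tensor map, and one exceptional family. If the derivations also act in the usual way on an initial letter, only the tensor and free maps remain. This contains the uniqueness theorem of \cite{EPTZ20}. In the second classification (Theorem \ref{thm:positive}) we assume neither derivations nor any formula for the polynomials. Closure under composition and positivity already single out the tensor and free maps.

Section \ref{sect:families} contains the definitions and statements. In Section \ref{sect:groups} we pass from groups of Wick maps to a quadratic equation for their linear coefficients. Section \ref{sect:derivations} shows that commuting with derivations amounts to the group property. The quadratic equation is solved in Section \ref{sect:weights}, which is the core of the article. Positivity is treated in Section \ref{sect:positive}, where we also discuss the role of the hypotheses.

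Throughout, $\K$ is a field of characteristic zero, and $\K=\mathbb C$ whenever positivity is involved. Composition of linear maps is written by juxtaposition.

\section{Wick families}
\label{sect:families}

For a vector space $V$, let $T(V)=\bigoplus_{n>0}V^{\otimes n}$ and $\Tb(V)=\K\1\oplus T(V)$. Tensors are written as words. Given $a_1,\dots,a_n\in V$ and $I\subseteq[n]$, the word $a_I$ lists the $a_i$, $i\in I$, in increasing order of the indices. A linear map $L\colon V'\to V$ acts on words letter by letter. The product of the double tensor algebra $\Tb(T(V))$ is denoted by a bar, and its degree counts letters. A linear endomorphism of $\Tb(V)$ fixing $\1$ extends uniquely to an algebra endomorphism of $\Tb(T(V))$, denoted by the same symbol.

A \emph{law} on $V$ is a linear form $\mu$ on $\Tb(V)$ with $\mu(\1)=1$. The constant term $\varepsilon$ is an example. A non-commutative probability space $(A,\varphi)$ defines a law on $A$, by multiplying the letters in $A$ and applying $\varphi$. Every law is a restriction of such a law, as one sees by taking $(A,\varphi)=(\Tb(V),\mu)$. We call $b\in V$ \emph{null} for a linear form if the form vanishes on all words containing the letter $b$.

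\begin{definition}
A \emph{Wick family} assigns to every law $\mu$ on every vector space $V$ a linear automorphism $\W_\mu$ of $\Tb(V)$, in a way that is natural and centred:
\[
  \W_\mu L=L\,\W_{\mu L}\quad\text{for all linear }L\colon V'\to V,
  \qquad \mu\W_\mu=\varepsilon .
\]
The family is
\begin{itemize}
\item \emph{universal} if $\W_\mu(a_1\cdots a_n)$ is a linear combination, with fixed coefficients, of the terms $\mu(a_{J_1})\cdots\mu(a_{J_k})\,a_I$, where $[n]=I\sqcup J_1\sqcup\dots\sqcup J_k$;
\item a \emph{Wick group} if, for each $V$, the set of all $\W_\mu$ is closed under composition;
\item \emph{right recursive} if $\W_\mu(wb)=\W_\mu(w)b$ whenever $b$ is null for $\mu$, and \emph{left recursive} if $\W_\mu(bw)=b\W_\mu(w)$ for such $b$.
\end{itemize}
\end{definition}

Universality is the notion used in \cite{EPTZ20}. For a universal family, right recursivity means that the terms of $\W_\mu(a_1\cdots a_n)$ with $n\in I$ add up to $\W_\mu(a_1\cdots a_{n-1})a_n$. Naturality for $V'=0$ and centring give $\W_\mu(\1)=\1$. We put
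\[
  \U_\mu=\W_\mu^{-1},\qquad \nu\star\mu=\nu\U_\mu .
\]
Then $\varepsilon\U_\mu=\mu$ and $(\nu\star\mu)L=(\nu L)\star(\mu L)$. Composing with $\varepsilon$, one sees that $\W$ is a Wick group if and only if
\begin{equation}\label{eq:group}
  \U_\nu\U_\mu=\U_{\nu\star\mu}\qquad\text{for all }\nu,\mu .
\end{equation}
In that case $\star$ is associative, and $\U_\varepsilon=\id$ because $\U_\varepsilon$ is an invertible idempotent.

The tensor, free and boolean families of \cite{EPTZ20} are those for which $\U_\mu(a_1\cdots a_n)$ equals, respectively,
\begin{equation}\label{eq:three}
  \sum_{I\subseteq[n]}\mu(a_{[n]\setminus I})\,a_I,\qquad
  \sum_{I\subseteq[n]}\prod_J\mu(a_J)\,a_I,\qquad
  \sum_{j=0}^n\mu(a_1\cdots a_j)\,a_{j+1}\cdots a_n .
\end{equation}
Here $J$ runs over the maximal intervals of $[n]\setminus I$.

Let $X$ be the vector space with basis $x_1,x_2,\dots$. The free difference quotients are the derivations of $\Tb(T(X))$ given on words in this basis by
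\[
  \partial_i(w)=\sum_{w=w'x_iw''}w'|w''.
\]
The theorem of \cite[Section 4]{EPTZ20} states that the free family commutes with the difference quotients, and that no other universal centred family does. We retain only a small part of the formula for $\partial_i$.

\begin{definition}
An \emph{Appell system} is a sequence $(\delta_i)_{i\ge1}$ of degree-lowering derivations of $\Tb(T(X))$ such that
\[
  \delta_i(w)=0,\qquad \delta_i(wx_i)=w
\]
for every word $w$, possibly empty, in the letters $x_j$, $j\neq i$. It is \emph{two-sided} if also $\delta_i(x_iw)=w$ for these words.
\end{definition}

The families in our classification are built as follows. A \emph{weight} is a scalar function $c(S|R)$ of two disjoint finite subsets $S\ne\emptyset$ and $R$ of $\mathbb Q$, depending only on their relative order, with $c(S|\emptyset)=1$. For a linear form $g$ on $\Tb(V)$ with $g(\1)=0$, set
\begin{equation}\label{eq:D}
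  D_g(a_1\cdots a_n)=\sum_{[n]=S\sqcup R,\ S\neq\emptyset}c(S|R)\,g(a_S)\,a_R .
\end{equation}
This operator lowers the degree. The value of $\varepsilon\exp(D_g)$ on $a_1\cdots a_n$, $n\geq1$, is $g(a_1\cdots a_n)$ plus a fixed combination of products $\prod_Bg(a_B)$ over partitions of $[n]$ with at least two blocks. Hence $g\mapsto\varepsilon\exp(D_g)$ is a bijection onto the set of laws, and its inverse has the same form. We obtain a universal Wick family $\W[c]$ by setting
\begin{equation}\label{eq:Wc}
  \W[c]_\mu=\exp(-D_g),\qquad\text{where }\mu=\varepsilon\exp(D_g).
\end{equation}

We write $S<R$ if every element of $S$ is smaller than every element of $R$, which holds in particular if one of the sets is empty. Put
\[
  \inv(S|R)=\#\{(r,s)\in R\times S: r<s\},\qquad
  \ell(S|R)=\#\{r\in R:\{r\}<S\}.
\]

\begin{theorem}\label{thm:main}
For a universal Wick family $\W$ the following are equivalent.
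\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an Appell system with $\delta_i\W_\mu=\W_\mu\delta_i$ for all $i$ and all laws $\mu$ on $X$.
\item $\W$ is a right recursive Wick group.
\item $\W=\W[c]$ for one of the following weights.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c(S|R)=1$ if $S$ is an interval of $S\cup R$, and $c(S|R)=0$ otherwise.
\item $c(S|R)=q^{\inv(S|R)}$, where $q\in\K$ and $0^0=1$.
\item $c(S|R)=1+\kappa\,\ell(S|R)$ if $N$ divides $|S|$, and $c(S|R)=1$ otherwise, where $N\geq1$ and $\kappa\in\K\setminus\{0\}$.
\item $c(S|R)=1$ if $S<R$. Otherwise $c(S|R)=\alpha$ for $|S|=1$ and $c(S|R)=0$ for $|S|\geq2$. Here $\alpha\in\K\setminus\{0\}$.
\item $c(S|R)=\big(\ell(R|S)-\ell(S|R)\big)/|S|$.
\end{enumerate}
\end{enumerate}
Case \textup{(a)} is the free family. Case \textup{(b)} is the tensor family for $q=1$ and the boolean family for $q=0$.
\end{theorem}

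The excluded values $\kappa=0$ and $\alpha=0$ would give the tensor and boolean families again. The weight (b) is that of the $q$-shuffle product \cite{Ros98}; for $q=-1$, compare the antisymmetric polynomials of \cite{LP26}. The weight (d) with $\alpha=1$ treats singletons as in the tensor case and larger sets as in the boolean case, in the manner of Oravecz's Fermi convolution \cite{Ora02}.

\begin{corollary}\label{cor:twosided}
A universal Wick group that is left and right recursive is the tensor or the free family. The same holds for a universal Wick family commuting with a two-sided Appell system.
\end{corollary}

The system $(\partial_i)$ is two-sided. The tensor family does not commute with it, since its polynomial $\W_\mu(x_1x_2x_3)$ contains the term $-\mu(x_1x_3)x_2$, whereas $\W_\mu(x_1)|\W_\mu(x_3)$ does not involve $\mu(x_1x_3)$. The uniqueness theorem of \cite{EPTZ20} is therefore a special case.

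Now let $\K=\mathbb C$. If $V$ has a conjugate-linear involution, then $\Tb(V)$ is a $*$-algebra, and a \emph{state} is a law with $\mu(p^*p)\ge0$ for all $p$. We call a Wick family \emph{positive} if $\nu\star\mu$ is a state whenever $\nu$ and $\mu$ are states. The next theorem does not assume universality or recursivity.

\begin{theorem}\label{thm:positive}
There are exactly two positive Wick groups: the tensor family and the free family.
\end{theorem}

\section{Wick groups and pre-Lie products}
\label{sect:groups}

We first show that naturality forces polynomial formulas, in which the letters may be permuted. This parallels the structure theorems for universal products in \cite{BGS02,MS17}. For a sequence of indices $\tau=(\tau_1,\dots,\tau_m)$, write $a_\tau=a_{\tau_1}\cdots a_{\tau_m}$.

\begin{lemma}\label{lem:poly}
For any Wick family, $\U_\mu(a_1\cdots a_n)$ is a linear combination, with fixed coefficients, of the terms $\mu(a_{\sigma^1})\cdots\mu(a_{\sigma^k})\,a_\tau$, where the sequences $\sigma^j$ are non-empty and the concatenation $\sigma^1\cdots\sigma^k\tau$ is a permutation of $[n]$.
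\end{lemma}

\begin{proof}
By naturality it suffices to treat the word $x_1\cdots x_n$ and laws on the span $X_n$ of $x_1,\dots,x_n$. We realise all these laws inside a single one. Let $E$ be the space of all functions of pairs $(w,l)$, where $w$ is a non-empty word in $x_1,\dots,x_n$ and $1\le l\le|w|$. Let $\pi\colon X_n\oplus E\to X_n$ be the projection. Define a law on $X_n\oplus E$ by
\[
  \omega(v_1\cdots v_k)=\sum_{|w|=k}\ \prod_{l=1}^k v_l(w,l),
\]
where $v(w,l)$ refers to the $E$-component of $v$. Put $G=\pi\U_\omega$.

Given a law $\mu$ on $X_n$, define $e_i\in E$ as follows. If the $l$-th letter of $w$ is not $x_i$, then $e_i(w,l)=0$. Otherwise $e_i(w,l)$ is $\mu(w)$ for $l=1$ and $1$ for $l>1$. The map $L\colon x_i\mapsto x_i+e_i$ satisfies $\omega L=\mu$ and $\pi L=\id$. Thus $\U_\mu=GL$.

Write $X_n\oplus E=H\oplus E_1\oplus\dots\oplus E_{n+1}$. Here $H$ is the sum of $X_n$ and the functions supported on $|w|\le n$, and $E_j$ consists of the functions supported on the pairs with $|w|>n$ and $\min(l,n+1)=j$. Let $P$ be the projection onto $H$. We claim that $G=GP$ on words of length $n$. By multilinearity we may assume that each letter lies in one summand. Then some $E_j$ contains none of the non-zero letters. Let $\iota$ be the inclusion of the sum of the other summands. Moments of order at most $n$ depend only on $H$-components, and moments of higher order vanish on that sum, because their $j$-th factor does. Hence $\omega\iota=\omega P\iota$. Since also $\pi\iota=\pi P\iota$, naturality gives $G\iota=GP\iota$, which proves the claim.

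As $H$ is finite-dimensional, $\U_\mu(x_1\cdots x_n)=GPL(x_1\cdots x_n)$ is a polynomial in the moments $\mu(w)$, $|w|\le n$, with coefficients in $\Tb(X_n)$. Naturality under the maps $x_i\mapsto t_ix_i$ shows that each of its monomials contains every letter exactly once.
\end{proof}

In the arguments of a weight we denote unions by juxtaposition and omit the braces around singletons.

\begin{definition}
A weight is \emph{pre-Lie} if, for all disjoint $S,T,R$ with $S,T\ne\emptyset$,
\begin{equation}\label{eq:PL}
  c(T|SR)\,c(S|R)-c(S|TR)\,c(T|R)=c(ST|R)\big(c(T|S)-c(S|T)\big).
\end{equation}
It is \emph{right} (respectively \emph{left}) \emph{recursive} if $c(S|R)$ does not change when elements of $R$ to the right (respectively left) of all of $S$ are deleted.
\end{definition}

The product $\nu\star\mu$ is affine in $\nu$. The next statement is an instance of the standard link between left-linear groups and pre-Lie algebras; see \cite[Section 6.4]{CP21}, and \cite{EPTZ23} for the free case. Weights play the part that highest coefficients play for universal products \cite{Spe97,GV23}.

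\begin{proposition}\label{prp:lie}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\W$ be a Wick group. Suppose that $D_g=\frac{d}{dt}\big|_{t=0}\U_{\varepsilon+tg}$ has the form \eqref{eq:D} for some coefficients $c(S|R)$, as is the case when $\W$ is universal. Then $c$ is a pre-Lie weight and $\W=\W[c]$.
\item If $c$ is a pre-Lie weight, then $\W[c]$ is a Wick group.
\item $\W[c]$ is right (left) recursive if and only if $c$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing the coefficients of $g(a_S)h(a_T)a_R$ shows that \eqref{eq:PL} is equivalent to
\begin{equation}\label{eq:bracket}
  D_gD_h-D_hD_g=D_{gD_h-hD_g}\qquad\text{for all }V,g,h.
\end{equation}

(1) By Lemma \ref{lem:poly}, all the expressions that we differentiate are polynomial on each word. Since $\U_\varepsilon=\id$, we have $D_g=-\frac{d}{dt}\big|_{t=0}\W_{\varepsilon+tg}$, which has the form \eqref{eq:D} if $\W$ is universal. From $\varepsilon\U_\mu=\mu$ we get $c(S|\emptyset)=1$. Next,
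\[
  (\varepsilon+sg)\star(\varepsilon+th)=\varepsilon+sg+th+st\,gD_h+O(t^2).
\]
The coefficient of $st$ in \eqref{eq:group} thus shows that $D_gD_h-D_{gD_h}$ is the second derivative of $\U$ at $\varepsilon$ in the directions $g$ and $h$. It is symmetric in $g$ and $h$, which gives \eqref{eq:bracket}.

Let $\mu_t=\varepsilon\exp(tD_g)$. The curves $s\mapsto\mu_{t+s}$ and $s\mapsto\mu_t\star(\varepsilon+sg)$ agree to first order at $s=0$. By \eqref{eq:group}, $\frac{d}{dt}\U_{\mu_t}=\U_{\mu_t}D_g$. Hence $\U_{\mu_t}=\exp(tD_g)$, and $\W=\W[c]$.

(2) By \eqref{eq:bracket} the operators $D_g$ form a Lie algebra, and a bracket of $m$ of them vanishes on words of length less than $m$. By the Baker--Campbell--Hausdorff formula their exponentials form a group.

(3) The weight is right recursive exactly when $D_g$ commutes with right multiplication by every $b$ that is null for $g$. This property follows from right recursivity of $\W[c]$ by differentiation. Conversely, if $b$ is null for $\mu=\varepsilon\exp(D_g)$, it is null for $g$, by the form of the inverse bijection, and we can exponentiate. The left case is the same.
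\end{proof}

\begin{proposition}\label{prp:list}
The weights \textup{(a)--(e)} are right recursive and pre-Lie.
\end{proposition}

\begin{proof}
Right recursivity is read off from the definitions. Equation \eqref{eq:PL} is trivial for $R=\emptyset$, and both of its sides are antisymmetric in $S$ and $T$.

(a) The difference $c(T|SR)c(S|R)-c(ST|R)c(T|S)$ equals $1$ if $S$ and $T$ are non-adjacent intervals of $S\cup T\cup R$, and $0$ otherwise. It is symmetric in $S$ and $T$, which is \eqref{eq:PL}.

(b) The same difference vanishes, since $\inv$ is additive in each argument.

(c) Assume $\min S<\min T$. Then $c(S|TR)=c(S|R)$ and $c(S|T)=1$. If $N\nmid|T|$, both sides vanish. Otherwise they equal $\kappa\ell(T|S)c(S|R)$ and $\kappa\ell(T|S)c(ST|R)$, and $c(ST|R)=c(S|R)$.

(d) Let $\beta$ be the weight (b) with $q=0$, that is, the indicator of $S<R$. Then $c=\beta$ for $|S|\ge2$, and $c=\alpha+(1-\alpha)\beta$ for $|S|=1$. This settles the case $|S|,|T|\ge2$. If $|S|\ge2$ and $T=\{t\}$, the equation is linear in $c(t|\cdot)$ and holds for $\beta(t|\cdot)$. For the constant function $1$ it reads
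\[
  \beta(S|R)-\beta(S|Rt)=\beta(St|R)\big(1-\beta(S|t)\big),
\]
and both sides are the indicator of the condition that $S<R$ and $t<\max S$. For two singletons $s<t$, both sides of \eqref{eq:PL} equal $(\alpha-1)\beta(t|R)$.

(e) Put $b(S|R)=\ell(R|S)-\ell(S|R)=-b(R|S)$. For $R\ne\emptyset$, equation \eqref{eq:PL} multiplied by $|S||T|$ becomes the Jacobi identity
\[
  b(T|SR)\,b(S|R)+b(S|RT)\,b(R|T)+b(R|TS)\,b(T|S)=0 .
\]
The left-hand side is antisymmetric in all three sets, so we may assume $\min T<\min S<\min R$. With $k=\ell(S|T)$, the three terms are $k\ell(R|S)$, $k\ell(R|T)$ and $-k(\ell(R|S)+\ell(R|T))$.
\end{proof}

\section{Wick groups and derivations}
\label{sect:derivations}

\begin{proposition}\label{prp:derivations}
Conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main} are equivalent. If the Appell system in \textup{(i)} is two-sided, then $\W$ is also left recursive.
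\end{proposition}

\begin{proof}
Assume (i). By universality, $\W_\mu(x_1\cdots x_n)=P_0+P_1x_n$, where the letter $x_n$ does not occur in the words of $P_0$ and $P_1$. Applying $\delta_n$ gives $P_1=\W_\mu(x_1\cdots x_{n-1})$, so $\W$ is right recursive. In the two-sided case, $\delta_1$ gives left recursivity in the same way.

We prove that $\W_\mu\W_\nu=\W_{\nu\star\mu}$ on words of length $n$, by induction on $n$. By naturality it is enough to show that
\[
  P=(\W_\mu\W_\nu-\W_{\nu\star\mu})(x_1\cdots x_n)
\]
vanishes for all laws on $X$. By induction, the two automorphisms of $\Tb(T(X))$ agree in degrees below $n$. Both commute with $\delta_i$, so $\delta_iP=0$ for all $i$. Now $P$ is a combination of the words $x_I$. If it were not constant, we could write $P=P_0+P_1x_i$ as above, with $i$ the largest index occurring in $P$, and $\delta_iP=P_1$ would be non-zero. So $P$ is constant. Finally $(\nu\star\mu)\W_\mu\W_\nu=\nu\W_\nu=\varepsilon$, whence $(\nu\star\mu)(P)=0$ and $P=0$.

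Assume (ii). View the symmetric algebra $\mathcal S$ over $T(X)$ as the algebra of polynomial functions on the set of laws on $X$. The multiplicative extension of $\U_\mu$ to $\mathcal S$ is given by $(\U_\mu F)(\nu)=F(\nu\star\mu)$. Let $\zeta_i$ be the linear form extracting the coefficient of the one-letter word $x_i$, and set
\[
  (\hat\delta_iF)(\nu)=\frac{d}{dt}\Big|_{t=0}F\big((\varepsilon+t\zeta_i)\star\nu\big).
\]
This derivation commutes with $\U_\mu$, because $\star$ is associative. On a word $w$ it is given by $(\hat\delta_iw)(\nu)=\zeta_i(\U_\nu w)$. By Lemma \ref{lem:poly}, $\hat\delta_iw$ has degree $|w|-1$, and it vanishes if $x_i$ does not occur in $w$. For such $w$, the number $\zeta_i(\U_\nu(wx_i))$ involves no moment containing $x_i$. We may therefore compute it assuming that $x_i$ is null for $\nu$, and we find $\zeta_i(\U_\nu(w)x_i)=\nu(w)$. So $\hat\delta_i(wx_i)=w$.

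The symmetrisation map $\sym\colon\mathcal S\to\Tb(T(X))$ sends $p^k$ to $p|\cdots|p$ for $p\in T(X)$, and hence, by the binomial formula, for $p\in\Tb(X)$. These powers span $\mathcal S$, so $\sym$ commutes with $\U_\mu$. Let $\delta_i$ be the derivation of $\Tb(T(X))$ that equals $\sym\hat\delta_i$ on $T(X)$. Then $(\delta_i)$ is an Appell system. The identity $\delta_i\U_\mu=\U_\mu\delta_i$ holds on $\Tb(X)$, and hence everywhere by the Leibniz rule.
\end{proof}

\section{Recursive pre-Lie weights}
\label{sect:weights}

\begin{proposition}\label{prp:classification}
Every right recursive pre-Lie weight is one of \textup{(a)--(e)}.
\end{proposition}

The proof takes up Sections \ref{ssect:generic} and \ref{ssect:special}. Fix such a weight $c$. We call $|S|$ the \emph{level} of $c(S|R)$. If $S=\{s_1<\dots<s_n\}$ and $p_i=\#\{r\in R:r<s_i\}$, then $c(S|R)$ depends only on the non-decreasing sequence $p=(p_1,\dots,p_n)$, and we denote it by $c(p)$. At level one we write $d_j=c(j)$, so that $d_0=1$. A point is said to lie in \emph{gap $i$} of $S$ if exactly $i$ elements of $S$ are smaller than it.

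Take for $T$ in \eqref{eq:PL} the $i$-th element of a set $S\cup T$ of size $n+1\geq2$. For $p=(p_1,\dots,p_{n+1})$ we obtain
\begin{equation}\label{eq:Lambda}
  \Lambda_i(p)=c(p)\,\Lambda_i(0),
\end{equation}
where
\begin{align*}
  \Lambda_i(p)={}&d_{p_i+i-1}\,c(p_1,\dots,p_{i-1},p_{i+1},\dots,p_{n+1})\\
  &-d_{p_i}\,c(p_1,\dots,p_{i-1},p_{i+1}+1,\dots,p_{n+1}+1).
\end{align*}
For $n=1$ and $i=2$ this reads
\begin{equation}\label{eq:level2}
  d_j(d_{k+1}-d_k)=c(j,k)(d_1-1),\qquad j\le k .
\end{equation}

\subsection{The case $d_1\neq1$}
\label{ssect:generic}

\begin{lemma}\label{lem:d}
If $d_1\ne1$, then $(d_j)_{j\geq0}$ is one of the sequences
\[
  (q^j),\qquad(1+\kappa j),\qquad(1,\alpha,\alpha,\dots),\qquad(1,-1,-2,-3,\dots),
\]
with $q\neq1$, $\kappa\neq0$ and $\alpha\neq1$.
\end{lemma}

\begin{proof}
Put $e_k=(d_{k+1}-d_k)/(d_1-1)$ and $u=e_1$. Then $e_0=1$, and $c(j,k)=d_je_k$ by \eqref{eq:level2}. For $j\le k$,
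\[
  \Lambda_1(0,j,k)=d_je_k-d_{j+1}e_{k+1},\qquad
  \Lambda_2(0,j,k)=d_{j+1}e_k-d_je_{k+1}.
\]
The difference and the sum of the two equations \eqref{eq:Lambda} give
\begin{align}
  e_j(e_k+e_{k+1})&=c(0,j,k)(1+u),\label{eq:I}\\
  (d_j+d_{j+1})(e_k-e_{k+1})&=c(0,j,k)(1+d_1)(1-u).\label{eq:II}
\end{align}

\emph{Suppose $u=-1$.} By \eqref{eq:I} with $j=0$ we have $e_k=(-1)^k$, so $d=(1,d_1,1,d_1,\dots)$. If $d_1\ne-1$, then \eqref{eq:II} gives $c(0,j,k)=(-1)^k$. For $p=(0,0,1,1)$ we then find
\[
  \Lambda_4(p)=\Lambda_4(0)=d_1-1,\qquad\Lambda_3(p)=-2d_1,\qquad\Lambda_3(0)=2 .
\]
Thus $1=c(p)=-d_1$, a contradiction. Hence $d_j=(-1)^j$.

\emph{Suppose $u\ne-1$ and $d_1\ne-1$.} Eliminate $c(0,j,k)$ between \eqref{eq:I} and \eqref{eq:II}. For $j=0$ the result is $e_{k+1}=ue_k$, so $e_k=u^k$. For $j=k=1$, using $d_2=d_1+u(d_1-1)$, it is $u(1-u)(d_1-u)=0$. The values $u=d_1$, $u=1$ and $u=0$ give the first three sequences, in this order.

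\emph{Suppose $u\ne-1$ and $d_1=-1$.} Then $d_2=-1-2u$, so $d_1+d_2\neq0$. By \eqref{eq:II} with $j=1$, we have $e_k=u$ for all $k\ge1$. By \eqref{eq:I}, $c(0,j,k)=e_jh$ for $k\ge1$, where $h=2u/(1+u)$. For $p=(0,0,0,1)$, equation \eqref{eq:Lambda} with $i=2$ and $i=3$ gives
\[
  2u=c(p)(1+uh),\qquad 4u=c(p)(1+2u+h).
\]
If $u\ne0$, it follows that $2(1+uh)=1+2u+h$, that is, $(1-2u)(1-h)=0$. So $u$ is $1$, $0$ or $1/2$. These values give the second, third and fourth sequence.
\end{proof}

Each sequence in Lemma \ref{lem:d} is the first level of a weight in our list: (b), (c) with $N=1$, (d) or (e). It remains to prove uniqueness.

\begin{lemma}\label{lem:rigid}
If $d_1\ne1$, then $c$ is determined by $(d_j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Lambda}, level $n+1$ is determined by the lower levels as soon as some $\Lambda_i(0)$ is non-zero. We have $\Lambda_{n+1}(0)=d_n-1$, which is non-zero for the last three sequences of Lemma \ref{lem:d}. If $c$ agrees with (b) up to level $n$, then $\Lambda_{n+1}(0)=q^n-1$ and $\Lambda_n(0)=q^{n-1}-q$. These vanish together only if $q^2=1$. So only the case $d_j=(-1)^j$ is left.

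In that case write $c=(-1)^{\inv}\tc$. The weight $\tc$ is right recursive, and we must show that $\tc=1$. With $\epsilon=(-1)^{|S||T|}$, equation \eqref{eq:PL} becomes
\begin{equation}\label{eq:super}
  \tc(T|SR)\tc(S|R)-\epsilon\,\tc(S|TR)\tc(T|R)=\tc(ST|R)\big(\tc(T|S)-\epsilon\,\tc(S|T)\big).
\end{equation}
For $|S|$ odd and $T=\{t\}$ this reads
\begin{equation}\label{eq:odd}
  \tc(S|R)+\tc(S|Rt)=\tc(St|R)\big(1+\tc(S|t)\big).
\end{equation}
Taking $t$ to the right of $S$, we get
\begin{equation}\label{eq:even}
  \tc(p_1,\dots,p_{2m})=\tc(p_1,\dots,p_{2m-1}).
\end{equation}

Suppose that $n$ is the lowest level at which $\tc$ is not identically $1$. By \eqref{eq:even}, $n$ is odd, and $n\geq3$. Let $|S|=n$. If $t$ is to the right of $R$, the sequence $p$ of $(St|R)$ is that of $(S|R)$ followed by $|R|$. So $\tc(St|R)=\tc(S|R)$ by \eqref{eq:even}, and \eqref{eq:odd} gives $\tc(S|Rt)=\tc(S|R)\tc(S|t)$. Hence $\tc(S|R)=\prod_{r\in R}\tc(S|r)$.

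Let $y_i=\tc(S|r)$ for $r$ in gap $i$, so that $y_n=1$. Apply \eqref{eq:odd} with $R=\{r\}$, where $t<r$ lie in gaps $i\le j<n$. Using \eqref{eq:even} we get $(1+y_i)(y_j-y_{j+1})=0$. If $k$ is the first index with $y_k\ne-1$, then $y_k=\dots=y_n=1$. By the choice of $n$ we have $k\geq1$, and
\[
  \tc(p_1,\dots,p_n)=(-1)^{p_k}.
\]

From now on let $R=\{r\}$, with $r$ to the left of $S\cup T$. First take $|T|=n-1$, with one element of $T$ to the left of $S$ and the others to its right. Then \eqref{eq:super} gives $-2=2\tc(ST|r)$. So $\tc(1,\dots,1)=-1$ at level $2n-1$, and by \eqref{eq:even} also at level $2n$. Next take $|T|=n$. Now \eqref{eq:super} gives
\[
  \tc(T|S)+\tc(S|T)=-\big(\tc(T|S)+\tc(S|T)\big),
\]
so $\tc(T|S)=-\tc(S|T)$ for every relative position of $S$ and $T$. Choose a position in which the $k$-th element of $S$ is adjacent to the $j$-th element of $T$, for some $j\ne k$. Exchanging these two elements changes the sign of $\tc(S|T)$ and preserves $\tc(T|S)$. This is a contradiction.
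\end{proof}

\subsection{The case $d_1=1$}
\label{ssect:special}

By \eqref{eq:level2} with $j=0$, all the $d_k$ now equal $1$. Put $\gamma_S(t)=1-c(S|t)$. Equation \eqref{eq:PL} with $T=\{t\}$ becomes
\begin{equation}\label{eq:rec}
  c(S|Rt)=c(S|R)-\gamma_S(t)\,c(St|R).
\end{equation}
Write $\gamma^n_i=\gamma_S(t)$ when $|S|=n$ and $t$ is in gap $i$, and $\gamma^n=(\gamma^n_0,\dots,\gamma^n_n)$. We have $\gamma^1=0$ and $\gamma^n_n=0$. If $\gamma^n=0$, then $c=1$ at level $n$, by \eqref{eq:rec}.

We describe relative positions by \emph{patterns}. These are words in $s,t,r$ that list the elements of $S,T,R$ from left to right.

\begin{lemma}\label{lem:gamma}
Suppose that $\gamma^n\ne0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\gamma^{n+1}\neq0$, there are $a\ge0$ and $b\ge1$ with $a+b\le n$ such that, for $m=n$ and $m=n+1$, the vector $\gamma^m$ is constant on $[a,m-b]$ and zero elsewhere.
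\item If $\gamma^{n+1}=0$, then $\gamma^n_i=0$ for $i\ge1$, and $c(S|R)=1-\gamma^n_0\,\ell(S|R)$ at level $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=\gamma^n$ and $z=\gamma^{n+1}$. Let $a$ and $k$ be the first and last indices at which $y$ is non-zero. Note that $k<n$.

(1) Let $r<t$ lie in gaps $i\le j$ of $S$. Computing $c(S|rt)$ from \eqref{eq:rec} in the two possible ways gives
\[
  y_iz_{j+1}=y_jz_i,\qquad 0\le i\le j\le n .
\]
The cases $j=a$ and $i=k$ show that $z$ vanishes outside $[a,k+1]$. The case $(i,j)=(a,k)$ shows that $z_a/y_a=z_{k+1}/y_k$; call this ratio $\lambda$. For $a\le j\le k$, the pairs $(a,j)$ and $(j,k)$ give $z_{j+1}=\lambda y_j=z_j$. Since $z\neq0$, we have $\lambda\ne0$, and the claim holds with $b=n-k$.

(2) Since $c=1$ at level $n+1$, equation \eqref{eq:rec} gives $c(S|R)=1-\sum_{r\in R}\gamma_S(r)$ at level $n$. So it suffices to show that $k=0$. For $|S|=|T|=n$ and $R=\{r\}$, equation \eqref{eq:PL} reduces to
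\begin{equation}\label{eq:xieta}
  \xi\,\gamma_T(r)-\eta\,\gamma_S(r)=(\xi-\eta)\,\gamma_{ST}(r),
\end{equation}
where $\xi=\sum_{t\in T}\gamma_S(t)$ and $\eta=\sum_{s\in S}\gamma_T(s)$. Suppose $k\ge1$. In each of the next three patterns, $\gamma_{ST}(r)=\gamma^{2n}_{n+k}$.
\begin{itemize}
\item For $s^k\,t\,s^{n-k}\,t^{k-1}\,r\,t^{n-k}$, we have $\xi=\gamma_T(r)=y_k$ and $\gamma_S(r)=0$. So \eqref{eq:xieta} gives $\gamma^{2n}_{n+k}\neq0$.
\item If $y_0\neq0$, take $s^n\,t^k\,r\,t^{n-k}$. Here $\xi=\gamma_S(r)=0$ and $\eta=ny_0\ne0$, so $\gamma^{2n}_{n+k}=0$.
\item If $y_0=0$, take $s^k\,t^n\,r\,s^{n-k}$. Here $\eta=\gamma_T(r)=0$ and $\xi=ny_k\ne0$, so again $\gamma^{2n}_{n+k}=0$.
\end{itemize}
This contradiction proves that $k=0$.
\end{proof}

\begin{lemma}\label{lem:special}
If $d_1=1$, then $c$ is \textup{(a)}, or \textup{(b)} with $q=1$, or \textup{(c)} with $N\ge2$, or \textup{(d)} with $\alpha=1$.
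\end{lemma}

\begin{proof}
If all the $\gamma^n$ vanish, then $c=1$. Otherwise let $N\ge2$ be minimal with $\gamma^N\ne0$. Then $c=1$ below level $N$.

Suppose first that $\gamma^{N+1}=0$. By Lemma \ref{lem:gamma}(2), $c$ agrees up to level $N$ with the weight (c) for $\kappa=-\gamma^N_0$. For $|T|=N$ and $S<T$ we have $c(T|S)-c(S|T)=\kappa|S|\ne0$. So \eqref{eq:PL} determines each level above $N$ from the lower ones, and $c$ is the weight (c).

Suppose from now on that $\gamma^{N+1}\neq0$. By Lemma \ref{lem:gamma}(1), $\gamma^{N+1}$ has at least two non-zero entries, so $\gamma^{N+2}\neq0$ by Lemma \ref{lem:gamma}(2). Continuing in this way, we find $a\ge0$ and $b\ge1$, with $a+b\le N$, such that for all $n\ge N$ the vector $\gamma^n$ equals a constant $\theta_n\ne0$ on $[a,n-b]$ and vanishes elsewhere.

Call a point \emph{active} for $S$ if it has at least $a$ elements of $S$ on its left and at least $b$ on its right. For $n\ge N$ define
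\begin{equation}\label{eq:f}
  f_n(0)=1,\qquad f_n(m+1)=f_n(m)-\theta_nf_{n+1}(m).
\end{equation}
Then $c(S|R)=f_n(m)$ if $|S|=n\ge N$ and $R$ has $m$ points active for $S$. This follows from \eqref{eq:rec} by induction on $|R|$: an inactive point can be deleted, and points active for $S$ remain active for $S\cup\{t\}$. Note that $f_n(1)=1-\theta_n$.

If $R=\{r\}$ and $r$ is active for $S\cup T$, but deleting $r$ changes none of the four factors on the left of \eqref{eq:PL}, then $c(ST|r)\neq1$ forces
\begin{equation}\label{eq:equal}
  c(T|S)=c(S|T).
\end{equation}
If $N\ge3$, this applies to the pattern $s^{N-b}\,t\,s\,r\,s^{b-1}\,t$, since $|T|=2<N$ and $r$ is inactive for $S$. It gives $1=1-\theta_N$, which is false. Hence $N=2$, and $(a,b)$ is $(0,2)$, $(1,1)$ or $(0,1)$.

\emph{The case $(0,2)$.} Equation \eqref{eq:equal} applies to the patterns $sstt\,r\,st$ and $tsst\,r\,st$. It gives $f_3(2)=f_3(0)$ and $f_3(2)=f_3(1)$, contradicting $\theta_3\ne0$.

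\emph{The case $(1,1)$.} For the pattern $s\,r^m\,tst$, equation \eqref{eq:PL} reads $f_2(1)f_2(m)-f_2(m+1)=0$. So $f_2(m)=z^m$, with $z=1-\theta_2\ne1$. By \eqref{eq:f} and induction, $f_n(m)=z^m$ for all $n\ge2$. For $n\geq2$, the pattern $t\,s\,r\,s^{n-1}\,t$ now gives
\begin{equation}\label{eq:z}
  z^{n+2}-z^2=z(z^n-1),\qquad\text{that is,}\qquad z(z-1)(z^n-1)=0 .
\end{equation}
Taking $n=2$ and $n=3$ shows that $z=0$. This is the weight (a).

\emph{The case $(0,1)$.} Let $n,k\ge2$ and $j\in\{0,1\}$. For the pattern $t^j\,s^n\,t^{k-1-j}\,r\,t$, equation \eqref{eq:PL} reads
\[
  f_k(n+1)-f_n(j)f_k(1)=f_{n+k}(1)\big(f_k(n)-f_n(j)\big).
\]
Subtracting the equations for $j=0$ and $j=1$ gives $\theta_k=\theta_{n+k}$. So all the $\theta_n$ are equal, and $f_n(m)=z^m$ with $z=1-\theta_2\neq1$. The pattern $r\,s^n\,tt$ gives \eqref{eq:z} again, so $z=0$. This is the weight (d) with $\alpha=1$.
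\end{proof}

Lemmas \ref{lem:d}, \ref{lem:rigid} and \ref{lem:special} prove Proposition \ref{prp:classification}.

\subsection{From weights to Wick polynomials}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of (i) and (ii) is Proposition \ref{prp:derivations}. That of (ii) and (iii) follows from Propositions \ref{prp:lie}, \ref{prp:list} and \ref{prp:classification}.

It remains to identify the three known families. The free family commutes with $(\partial_i)$ by \cite{EPTZ20}, so it is a Wick group. By \eqref{eq:three} its linear part is given by the weight (a), and Proposition \ref{prp:lie}(1) applies. For the weight (b), the proof of Proposition \ref{prp:list} shows that $D_gD_h=D_{gD_h}$. Hence $\U_\mu=\id+D_{\mu-\varepsilon}$ defines a Wick group, which is $\W[c]$ by the same proposition. For $q=1$ and $q=0$ we recover the first and third formulas of \eqref{eq:three}.
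\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twosided}]
By Proposition \ref{prp:derivations} the second statement follows from the first. By Proposition \ref{prp:lie}(3), left recursivity requires $c(S|r)=1$ whenever $r$ is to the left of $S$. This fails for (b) with $q\neq1$ and for (e) at level $1$, for (c) at level $N$, and for (d) at level $2$.
\end{proof}

\section{Positive Wick groups}
\label{sect:positive}

We show that positivity implies both universality and two-sided recursivity. The idea of using positivity to remove terms with permuted letters comes from Muraki's work on natural products \cite{Mur13}. We shall use the Cauchy--Schwarz inequality $|\lambda(uv)|^2\le\lambda(uu^*)\lambda(v^*v)$ for a state $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The tensor and free families are Wick groups by Theorem \ref{thm:main}. Their products $\star$ are the tensor and monotone convolutions, whose positivity is well known. Indeed, let $\pi_\nu$ and $\pi_\mu$ be the GNS representations of two states on pre-Hilbert spaces, with cyclic vectors $\Omega_\nu$ and $\Omega_\mu$. By \eqref{eq:three}, $\nu\star\mu$ is the vector state at $\Omega_\nu\otimes\Omega_\mu$ of the representation
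\[
  a\longmapsto\pi_\nu(a)\otimes P+1\otimes\pi_\mu(a),\qquad a\in V.
\]
Here $P$ is the identity in the tensor case, and the orthogonal projection onto $\mathbb C\Omega_\mu$ in the free case.

Conversely, let $\W$ be a positive Wick group. By Lemma \ref{lem:poly},
\[
  \frac{d}{dt}\Big|_{t=0}\U_{\varepsilon+tg}(a_1\cdots a_n)=\sum c(\sigma|\tau)\,g(a_\sigma)\,a_\tau
\]
for some constants $c(\sigma|\tau)$. The sum is over the pairs of sequences such that $\sigma$ is non-empty and $\sigma\tau$ is a permutation of $[n]$.

Let $V$ have the basis $a_1,\dots,a_n,a_1^*,\dots,a_n^*$. For a sequence $\rho=(\rho_1,\dots,\rho_m)$ of distinct indices, consider the $*$-representation by $m\times m$ matrices that sends $a_{\rho_j}$ to the matrix unit $E_{j-1,j}$, with indices modulo $m$, and the other $a_i$ to $0$. Let $\nu_\rho$ be the state given by the $(0,0)$ entry. For empty $\rho$ we use $1\times1$ matrices, so that $\nu_\rho=\varepsilon$. Among the non-empty words in distinct unstarred letters, $\nu_\rho$ takes the value $1$ on $a_\rho$ and $0$ on all the others. Therefore the state $\lambda=\nu_\tau\star\nu_\sigma$ satisfies
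\[
  \lambda(a_1\cdots a_n)=c(\sigma|\tau).
\]
As $\star$ is natural and has the unit $\varepsilon$, the state $\lambda$ agrees with $\nu_\sigma$ on words in the letters indexed by $\sigma$ and their adjoints. The same holds for $\tau$.

\emph{Step 1: the end letters.} If $c(\sigma|\tau)\ne0$, then $\lambda(a_1a_1^*)$ and $\lambda(a_n^*a_n)$ are non-zero. But $\nu_\rho(a_{\rho_j}a_{\rho_j}^*)$ vanishes unless $j=1$, and $\nu_\rho(a_{\rho_j}^*a_{\rho_j})$ vanishes unless $j=m$. So $1$ is the first entry of whichever of $\sigma,\tau$ contains it, and $n$ is the last entry of whichever contains it.

\emph{Step 2: recursivity.} Adjoin a self-adjoint letter $y$ to $V$. Represent it by the identity matrix for $\nu_\tau$ and by $0$ for $\nu_\sigma$. Then $\lambda((y-\1)^2)=0$, so
\[
  \lambda(a_1\cdots a_ny)=\lambda(a_1\cdots a_n)=c(\sigma|\tau).
\]
The left-hand side is the sum of the $c(\sigma|\tau')$ over the sequences $\tau'$ obtained by inserting $n+1$ in $\tau$. By Step 1, only the insertion at the end contributes. Hence $c(\sigma|\tau)$ is unchanged when a new largest index is appended to $\tau$. In the same way it is unchanged when a new smallest index is put in front of $\tau$ and the indices are renumbered.

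\emph{Step 3: the order of the letters.} Suppose that $c(\sigma|\tau)\ne0$ and that one of the two sequences, say $\rho$, is not increasing. We may assume that $\rho_1=1$. For $\rho=\tau$, this is achieved by putting a new smallest index in front. For $\rho=\sigma$, Steps 1 and 2 allow us to delete the smallest index as long as it belongs to $\tau$, and then Step 1 gives $\sigma_1=1$.

Choose $j$ with $\rho_j>\rho_{j+1}$; necessarily $j\ge2$. Put $k=\rho_{j+1}$ and $v=a_{k+1}\cdots a_n$. The word $v$ contains $a_{\rho_j}$, but neither $a_{\rho_1}$ nor $a_{\rho_{j+1}}$. Removing the edges $(0,1)$ and $(j,j+1)$ from the cycle $\mathbb Z/m\mathbb Z$ separates the edge $(j-1,j)$ from the vertex $0$. So $\nu_\rho$ vanishes on every word in the letters of $v$ and $v^*$ that contains $a_{\rho_j}$. The letter $a_{\rho_j}$ is also null for the other state. By Lemma \ref{lem:poly}, every term of $\lambda(v^*v)$ vanishes. It follows that $\lambda(a_1\cdots a_n)=0$, a contradiction.

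By Step 3 the linear part of $\U$ has the form \eqref{eq:D}. So $\W=\W[c]$ by Proposition \ref{prp:lie}(1), and $\W$ is universal. By Step 2 and Proposition \ref{prp:lie}(3), it is left and right recursive. Corollary \ref{cor:twosided} completes the proof.
\end{proof}

\begin{remark}
Closure under composition cannot be omitted from Corollary \ref{cor:twosided} or Theorem \ref{thm:positive}. The average of the tensor and free maps $\U_\mu$ is the inverse of a third Wick family, which is universal, positive and recursive on both sides.

If both recursivity and positivity are omitted, universal Wick groups depend on infinitely many parameters. Choose $c(S|R)$ arbitrarily when $|S|$ is even and $|R|=1$, and let it vanish for all other pairs with $R\ne\emptyset$. For $R\neq\emptyset$ the left-hand side of \eqref{eq:PL} is then zero. So is the right-hand side, because its first factor requires $|S|+|T|$ to be even and its second factor requires it to be odd.
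\end{remark}

\begin{remark}
Our results concern families depending on one law. The conditionally free Wick polynomials of \cite{Ans09b,EPTZ20} depend on two laws, and we do not classify families of that kind.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ans04} M.~Anshelevich, \emph{Appell polynomials and their relatives}, Int. Math. Res. Not. (2004), no.~65, 3469--3531.

\bibitem{Ans09a} M.~Anshelevich, \emph{Appell polynomials and their relatives II. Boolean theory}, Indiana Univ. Math. J. \textbf{58} (2009), 929--968.

\bibitem{Ans09b} M.~Anshelevich, \emph{Appell polynomials and their relatives III. Conditionally free theory}, Illinois J. Math. \textbf{53} (2009), 39--66.

\bibitem{App80} P.~Appell, \emph{Sur une classe de polyn\^omes}, Ann. Sci. \'Ecole Norm. Sup. (2) \textbf{9} (1880), 119--144.

\bibitem{BGS02} A.~Ben Ghorbal and M.~Sch\"urmann, \emph{Non-commutative notions of stochastic independence}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 531--561.

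\bibitem{CP21} P.~Cartier and F.~Patras, \emph{Classical Hopf algebras and their applications}, Springer, 2021.

\bibitem{CV23} A.~Celestino and Y.~Vargas, \emph{Schr\"oder trees, antipode formulas and non-commutative probability}, arXiv:2311.07824.

\bibitem{EPTZ20} K.~Ebrahimi-Fard, F.~Patras, N.~Tapia and L.~Zambotti, \emph{Wick polynomials in non-commutative probability. A group-theoretical approach}, arXiv:2001.03808.

\bibitem{EPTZ23} K.~Ebrahimi-Fard, F.~Patras, N.~Tapia and L.~Zambotti, \emph{Shifted substitution in non-commutative multivariate power series with a view toward free probability}, SIGMA \textbf{19} (2023), 038.

\bibitem{GV23} M.~Gerhold and P.~Var\v{s}o, \emph{Towards a classification of multi-faced independences: a combinatorial approach}, arXiv:2301.01816.

\bibitem{LP26} J.~Lukkarinen and S.~Pirnes, \emph{Symmetric and antisymmetric cumulant hierarchies and Wick polynomials of operators}, arXiv:2610.31374.

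\bibitem{MS17} S.~Manzel and M.~Sch\"urmann, \emph{Non-commutative stochastic independence and cumulants}, arXiv:1601.06779.

\bibitem{Mur03} N.~Muraki, \emph{The five independences as natural products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{6} (2003), 337--371.

\bibitem{Mur13} N.~Muraki, \emph{A simple proof of the classification theorem for positive natural products}, Probab. Math. Statist. \textbf{33} (2013), 315--326.

\bibitem{Ora02} F.~Oravecz, \emph{Fermi convolution}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{5} (2002), 235--242.

\bibitem{Ros98} M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. \textbf{133} (1998), 399--416.

\bibitem{Spe97} R.~Speicher, \emph{On universal products}, in: Free probability theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 257--266.

\end{thebibliography}
\end{document}
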